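\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Fix}{\mathrm{Fix}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\begin{center}
{\bf\Large Symbolic Dynamics and Symmetric Periodic Orbits in the
Anisotropic Kepler Problem for Every Anisotropy}
\vskip\baselineskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gutzwiller's anisotropic Kepler problem is known to carry symbolic dynamics
when the mass ratio $\mu$ exceeds $9/8$. We prove that it is chaotic for every
$\mu>1$. A single explicit subshift, independent of $\mu$, is realized by
collision-free solutions, and the number of symmetric periodic orbits grows
exponentially with the period. The topological entropy at energy $-1$ exceeds
$\sqrt\mu/10$, so it does not tend to zero in the Kepler limit. The proof follows
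the fixed set of the reversing symmetry through a chain of coverings and needs no
computer assistance.
\end{abstract}

\section{Introduction.}

The anisotropic Kepler problem describes an electron with two different effective
masses near a donor impurity in a semiconductor. Gutzwiller \cite{G1,G3} made it
one of the basic models of classical and quantum chaos. In suitable coordinates
its energy is
\begin{equation}\label{eq:H}
H=\frac{\dot x^2+\dot y^2}{2}-\frac{1}{\sqrt{x^2+\mu y^2}},
\end{equation}
where $\mu\ge1$ is the ratio of the masses. The value $\mu=1$ gives the Kepler
problem. Gutzwiller attached to a solution its \emph{code}, the sequence of signs
of $x$ at the successive zeros of $y$.

For $\mu>9/8$ the codes were studied by Gutzwiller \cite{G2}, Devaney \cite{D},
and Casasayas and Llibre \cite{CL}. They showed that all binary sequences occur
and constructed symbolic dynamics. These results rest on the spiralling of
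solutions around the $x$-axis near collision, which takes place exactly when
$\mu>9/8$. For $1<\mu\le9/8$, the memoir \cite{CL} examines the invariant
manifolds of the collision and the symmetric periodic orbits. It is also known
that there is no additional meromorphic integral for $\mu\ne1$ (see \cite{AER}),
but this does not imply chaos. As far as we know, it has remained open whether
the topological entropy is positive throughout the range $1<\mu\le9/8$.

We answer this question. Cut a sequence of signs between every two equal
neighbours, and call the resulting alternating pieces \emph{blocks}. For every
$\mu>1$ we prove the following at energy $-1$.
\begin{itemize}
\item Every bi-infinite sequence whose blocks are finite and have length at least
four is the code of a solution without collisions (Theorem~\ref{thm:sym}).
\item There is a compact collision-free invariant set on which the topological
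entropy exceeds $\sqrt\mu/10$ (Theorem~\ref{thm:ent}).
\item Every finite list of such blocks is followed by a symmetric periodic orbit,
and also by a symmetric ejection-collision orbit (Theorems~\ref{thm:per} and
\ref{thm:col}).
\end{itemize}
The new elements are the range $1<\mu\le9/8$ and the uniformity in $\mu$. The
proofs cover all $\mu>1$.

We use the idea by which Wilczak and Zgliczy\'nski \cite{WZ} found symmetric
orbits in the restricted three body problem. Let $R$ be a reversing symmetry.
Following DeVogelaere \cite{dV}, one looks for points of $\Fix(R)$ that return to
$\Fix(R)$. In \cite{WZ} this set serves both as a horizontal and as a vertical
curve, and covering relations force the returns. We use coverings in the form of
stretching along curves (see also \cite{PZ}). In place of the rigorous numerics
of \cite{WZ} we have two observations about the number $\nu$ of times that a
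solution crosses the $y$-axis before it changes its sense of rotation.
\begin{itemize}
\item Along a curve of initial conditions, finite values of $\nu$ change only at
collision orbits, and they change by two. A curve on which both parities occur
therefore meets all large values of $\nu$.
\item Take a piece of such a curve on which $\nu$ is constant and large. At its
two ends the \emph{next} values of $\nu$ have opposite parities, so its image is
again a curve on which both parities occur.
\end{itemize}

Section~\ref{sec:sys} introduces the system and a Poincar\'e map.
Section~\ref{sec:coll} deals with solutions passing near collision. The covering
property and the symbolic dynamics are obtained in Section~\ref{sec:sym}, and the
symmetric orbits in Section~\ref{sec:per}. The Appendix relates the numbers $\nu$
to the code.

\section{Description of the system.}\label{sec:sys}

All negative energy levels are equivalent by scaling, so we fix $H=-1$. Then
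$x^2+\mu y^2\le1$ and
\[
\ddot y=-\mu\,(x^2+\mu y^2)^{-3/2}\,y .
\]
By Sturm's comparison theorem,
\begin{equation}\label{eq:sturm}
\text{$y$ has a zero in every closed time interval of length $\pi/\sqrt\mu$.}
\end{equation}

In polar coordinates $(r,\theta)$ the potential is $-U(\theta)/r$, where
\[
U(\theta)=(\cos^2\theta+\mu\sin^2\theta)^{-1/2}.
\]
We treat $\theta$ as a real variable. The function $U$ is even and
$\pi$-periodic, and $U'<0$ on $(0,\pi/2)$. It has its maxima on the \emph{heavy
rays} $\theta\in\pi\mathbb Z$ and its minima on the \emph{light rays}
$\theta\in\pi/2+\pi\mathbb Z$. We have
\[
U''(0)=1-\mu,\qquad U''(\pi/2)=(\mu-1)\mu^{-3/2}.
\]
Put
\[
a=\sqrt{2\min U}=\sqrt2\,\mu^{-1/4},\qquad b=\sqrt{2\max U}=\sqrt2 .
\]
Note that $a>1$ if and only if $\mu<4$.

As in \cite{D}, we use McGehee's variables \cite{M}, namely $v=r^{1/2}\dot r$,
$u=r^{3/2}\dot\theta$ and $dt=r^{3/2}d\tau$. With primes on variables denoting
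$d/d\tau$, the equations become
\begin{equation}\label{eq:mcg}
\theta'=u,\qquad u'=-\tfrac12uv+U'(\theta),\qquad v'=\tfrac12u^2-r,
\end{equation}
where $r=U(\theta)-\frac12(u^2+v^2)\in[0,1]$. It follows that $r'=rv$. The
invariant boundary $r=0$ is the \emph{collision manifold}. The angular momentum
$\ell=r^{1/2}u$ satisfies
\begin{equation}\label{eq:ell}
\ell'=r^{1/2}U'(\theta).
\end{equation}

For $\theta_0\in\frac\pi2\mathbb Z$ the segment
$I_{\theta_0}=\{\theta=\theta_0,\ u=0\}$ is invariant. Its ends are equilibria,
and $v$ decreases in its interior. There are no other equilibria. The eigenvalues
at an equilibrium are $v$ and the roots of
\begin{equation}\label{eq:eig}
\lambda^2+\tfrac12v\lambda-U''(\theta_0)=0 .
\end{equation}
Let $C$ and $E$ be the ends of $I_{-\pi/2}$ with $v=-a$ and $v=a$, respectively.
The point $C$ is a hyperbolic saddle. Its unstable manifold is one-dimensional
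and lies in $r=0$. We denote by $\Gamma$ the branch that leaves $C$ with $u>0$.

\subsection{The Poincar\'e map.}

A \emph{turning point} is a point with $u=0$ that lies on none of the segments
$I_{\theta_0}$. At such a point $u'=U'(\theta)\ne0$. Suppose that a point has
$u>0$, or that it is a turning point with $U'(\theta)>0$. Its \emph{run} is the
maximal piece of its forward orbit on which $u>0$. Our section is
\[
\Pi=\{-\pi/2<\theta<0,\ u=0,\ r>0\},
\]
with coordinates $(\theta,v)$.

\begin{lem}\label{lem:types}
A run with $r>0$ is of one of three types.
\begin{enumerate}
\item It is \emph{regular}: it ends at a turning point with $U'(\theta)<0$.
\item It is a \emph{collision} run: $\theta$ increases to a light ray, and the
solution converges to the translate of $C$ on that ray.
\item It is \emph{circulating}: $\theta\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u$ reaches zero from above, then $U'(\theta)=u'<0$. Suppose instead that
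$u>0$ forever and that $\theta\to\theta_0<\infty$. Then $u\to0$, and invariance
of the $\omega$-limit set gives $U'(\theta_0)=0$.

If $\theta_0$ were a heavy ray, $\ell$ would eventually increase by
(\ref{eq:ell}). This is impossible, because $u\ge\ell$. So $\theta_0$ is a light
ray and $v'=(v^2-a^2)/2+o(1)$. Hence $v$ converges to $a$ or to $-a$. The first
limit is excluded because $r'=rv$ and $r$ is bounded.
\end{proof}

We give a point $p\in\Pi$ the type of its run, and we let
$\nu(p)\in\{0,1,2,\dots,\infty\}$ be the number of light rays that the run
crosses. A regular run with $\nu(p)=k$ ends at a point $(\theta,0,v)$ with
$k\pi<\theta<k\pi+\pi/2$. In this case we put
\[
F(p)=(k\pi-\theta,\,v)\in\Pi .
\]
All the crossings involved are transversal. Therefore the sets $\{\nu>k\}$ are
open, the set of regular points is open, and on the latter set $\nu$ is locally
constant and $F$ is continuous.

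\subsection{Symmetries.}

The maps $(\theta,u,v)\mapsto(\theta+\pi,u,v)$ and
$(\theta,u,v)\mapsto(-\theta,-u,v)$ preserve (\ref{eq:mcg}). Thus $F$ sends a
turning point to the next one, up to these symmetries. The map
$(\theta,u,v)\mapsto(\theta,-u,-v)$ reverses time. On $\Pi$ it is
$R(\theta,v)=(\theta,-v)$. If $p$ is regular, then so is $RF(p)$, and
\begin{equation}\label{eq:rev}
FRF(p)=R(p),\qquad \nu(RF(p))=\nu(p).
\end{equation}
The set $\Fix(R)=\{v=0\}\subset\Pi$ is a quarter of the zero velocity curve. We
shall also use the time-reversing map
\[
S(\theta,u,v)=(-\theta,u,-v).
\]

\section{Solutions passing near collision.}\label{sec:coll}

In this section we determine $\nu$ near the collision points of $\Pi$ and near
the boundary of $\Pi$.

\subsection{Solutions on the collision manifold.}

On $r=0$ the variable $v$ increases along every nonconstant solution. So a run
with bounded $\theta$ either ends at a turning point or converges to an
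equilibrium, and the same holds in backward time. Where $u>0$ we have
\begin{equation}\label{eq:scalar}
\frac{dv}{d\theta}=\frac12\sqrt{2U(\theta)-v^2}.
\end{equation}
Away from the heavy and light rays this gives
\begin{equation}\label{eq:comp}
\frac{d}{d\theta}\arcsin\frac vb<\frac12,\qquad\qquad
\frac{d}{d\theta}\arcsin\frac va>\frac12\quad\text{if }|v|<a .
\end{equation}
The course of $\Gamma$ belongs to the description of the collision manifold in
\cite{D,CL}. We prove what we need.

\begin{lem}\label{lem:bd}
Let $\sigma$ be one of the following:
\begin{enumerate}
\item the branch $\Gamma$, for any $\mu>1$;
\item a solution on $r=0$ starting with $\theta=-\pi/2$, $u>0$ and $v<-1$, for
$\mu<4$.
\end{enumerate}
Then $u>0$ along $\sigma$ until a turning point at which $\pi<\theta<3\pi/2$ and
$v>a$.
\end{lem}

\begin{proof}
Along $\sigma$ we have $v>-a$. Suppose that $u>0$ for all
$-\pi/2<\theta<3\pi/2$. Since $v$ increases and $v\le a$ on light rays, we would
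have $|v|<a$ on this interval. By (\ref{eq:comp}), $\arcsin(v/a)$ would then
increase by more than $\pi$, which is impossible. So it suffices to show that
$\sigma$ reaches $\theta=\pi$ with $u>0$. It must then turn before $3\pi/2$, and
at the turning point $v=\sqrt{2U}>a$.

\emph{The case $\mu<4$.} Here $-a<-1$, so in both cases $\sigma$ starts from a
value $v<-1=-b\sin(\pi/4)$. By (\ref{eq:comp}) there is $\eta>0$ such that
\[
\arcsin(v/b)\le-\pi/4-\eta+(\theta+\pi/2)/2
\]
as long as $u>0$. For $\theta\le\pi/2$ this gives $v<1<a$. Hence
$u^2\ge a^2-v^2$ stays away from zero after the start, and $\sigma$ crosses
$\theta=\pi/2$. It cannot turn in $(\pi/2,\pi)$, where $U'>0$. It cannot converge
to an end of $I_\pi$ while $\theta<\pi$, because $v$ stays away from $\pm b$
there. So it reaches $\theta=\pi$ with $u>0$.

\emph{The case $\mu\ge4$, with $\sigma=\Gamma$.} Put $\delta=\theta+\pi/2$ and
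$g(\theta)=-a\sqrt{\cos\delta}$. For $0<\delta<\pi/2$ we have
\begin{equation}\label{eq:super}
g^2+4\Big(\frac{dg}{d\theta}\Big)^2=\frac{a^2}{\cos\delta}
>\frac{2}{\sqrt{\sin^2\delta+\mu\cos^2\delta}}=2U .
\end{equation}
Near $C$, along $\Gamma$, we have $u=\lambda\delta+O(\delta^2)$ and
$v=-a+\lambda\delta^2/4+O(\delta^3)$, where $\lambda$ is the positive root of
(\ref{eq:eig}). At $\lambda=a$ the left side of (\ref{eq:eig}) equals
$\mu^{-3/2}>0$, so this root is smaller than $a$. Since
$g=-a+a\delta^2/4+O(\delta^4)$, we have $v<g$ for small $\delta$. By
(\ref{eq:scalar}) and (\ref{eq:super}), this inequality persists for all
$\theta<0$. Thus $\Gamma$ reaches $\theta=0$. The slope of $v$ is bounded and the
slope of $g$ tends to infinity, so $v(0)<0$.

Over $0\le\theta<\pi/2$ the curve $S\Gamma$ is a solution of (\ref{eq:scalar}).
It starts from $-v(0)>0$ and tends to the equilibrium $SC$, where $v=a$. The
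branch $\Gamma$ stays below $S\Gamma$, so it keeps $u>0$. It cannot tend to $SC$,
because $S\Gamma$ is the only branch of the stable manifold of $SC$ on that side.
Hence $\Gamma$ crosses $\theta=\pi/2$.

Finally, since $\mu>9/8$, the roots of (\ref{eq:eig}) at the ends of $I_\pi$ are
not real. So $\Gamma$ cannot converge to one of these ends with $\theta<\pi$, and
it reaches $\theta=\pi$ with $u>0$.
\end{proof}

Let $(\theta_\Gamma,0,v_\Gamma)$ be the turning point of $\Gamma$ given by the
lemma, and put
\[
Z=(\pi-\theta_\Gamma,\,v_\Gamma).
\]
This point lies on the upper edge $\{v=\sqrt{2U(\theta)},\ -\pi/2<\theta<0\}$ of
$\Pi$. The point $C=(-\pi/2,-a)$ is a lower corner of $\Pi$.

\subsection{Solutions near a light ray.}

We use a standard property of the saddle $C$. If $z_j\to C$ and the forward
orbits of $z_j$ leave a fixed small neighbourhood of $C$, then the exit points
accumulate only on the local unstable manifold.

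\begin{lem}\label{lem:light}
Let $z_j\notin I_{-\pi/2}$ be points with $r>0$, $\theta\ge-\pi/2$ and $u\ge0$
that converge to a point of $I_{-\pi/2}\setminus\{E\}$. For large $j$ the run of
$z_j$ is regular and ends in $\pi<\theta<3\pi/2$. Its endpoint tends to the
turning point of $\Gamma$, and its value of $u$ at $\theta=0$ has a positive
limit.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:types} each run reaches $\theta=0$. The orbit of the limit
point tends to $C$, so the runs contain points converging to $C$. They leave $C$
along a branch of its unstable manifold. This branch is $\Gamma$, because
$\theta\ge-\pi/2$. The assertion now follows from Lemma~\ref{lem:bd} and
continuous dependence on initial data.
\end{proof}

\begin{lem}\label{lem:jump}
Let $p\in\Pi$ be a collision point with $\nu(p)=k$. Then every $q\in\Pi$ close to
$p$ has $\nu(q)\in\{k,k+2\}$. Moreover:
\begin{enumerate}
\item if $\nu(q)=k+2$, then $q$ is regular, and $F(q)\to Z$ as such points tend
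to $p$;
\item if $q$ is regular and $\nu(q)=k$, then $F(q)\to C$ as such points tend to
$p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_k$ be the translate of $C$ on the ray $\theta_k=k\pi+\pi/2$, and let
$q_j\to p$. The runs of $q_j$ contain points $z_j\to C_k$ with
$\theta(z_j)<\theta_k$. From $z_j$ until the run turns or crosses this ray,
$\theta$ stays between $\theta(z_j)$ and $\theta_k$.

For large $j$ the run cannot leave a given small neighbourhood of $C_k$ during
this stage. Indeed, both unstable branches leave that neighbourhood with
$\theta\ne\theta_k$. So the point at which the run turns or crosses the ray, if
there is one, tends to $C_k$.

If the run does not cross the ray, then $\nu=k$, and we obtain the second
assertion. If it does, we apply Lemma~\ref{lem:light}, translated by $(k+1)\pi$.
The run then crosses exactly one further light ray, and we obtain the first
assertion.
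\end{proof}

\subsection{Solutions near a heavy ray.}

\begin{lem}\label{lem:heavy}
There is $\varepsilon>0$ with the following property. Every run with $r>0$ that
starts with $-\varepsilon\le\theta\le0$ and $0\le u\le\varepsilon$ crosses either
no light ray or exactly two.
\end{lem}

\begin{proof}
\emph{The case $\mu>9/8$.} Near $\theta=0$ we have
$\theta''+\frac12v\theta'+c(\theta)\theta=0$, where $c(\theta)=-U'(\theta)/\theta$
is close to $\mu-1$. Since $v^2\le2<16(\mu-1)$, the form
$u^2+\frac12vu\theta+c\,\theta^2$ is uniformly positive definite. So the vector
$(\theta,u)$ rotates at a rate bounded away from zero, while its length grows at
a bounded exponential rate. For small $\varepsilon$ the run therefore turns close
to $\theta=0$ and crosses no light ray.

\emph{The case $\mu<4$.} Suppose the lemma fails. Then there are runs, with
$\varepsilon=\varepsilon_j\to0$, that cross the ray $\theta=\pi/2$ but do not
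cross exactly two light rays. Let $u_j$ be the value of $u$ at $\theta=0$. The
derivative $d(u^2)/d\theta=-uv+2U'$ is bounded, so $u_j\to0$.

Let $q_j$ be the crossing point on $\theta=\pi/2$. We may assume that $q_j\to q$.
By (\ref{eq:ell}), $\ell$ decreases on $(0,\pi/2)$. Hence $\ell(q_j)\le u_j$, and
so $u(q)=0$ or $r(q)=0$. We consider three possibilities.

First suppose that $u(q)=0$ and $v(q)>-a$. Then $Sq\in I_{-\pi/2}\setminus\{E\}$.
Lemma~\ref{lem:light}, applied to $Sq_j$, shows that $u_j$ has a positive limit.
This is a contradiction.

Next suppose that $u(q)=0$ and $v(q)=-a$. By Lemma~\ref{lem:light}, translated by
$\pi$, the runs cross exactly one further light ray. This is a contradiction as
well.

Finally suppose that $u(q)>0$, so that $r(q)=0$. The backward orbit of $q$ keeps
$u>0$ while $\theta>0$, since $U'<0$ there. If it reached $\theta=0$, it would do
so with $u>0$, contrary to $u_j\to0$. So it converges backwards to an end of
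$I_0$. Since $v$ increases in forward time, this is the end with $v=-b$. By
(\ref{eq:comp}),
\[
v(q)<b\sin(-\pi/2+\pi/4)=-1 .
\]
By the second case of Lemma~\ref{lem:bd} and continuous dependence, the runs
again cross exactly one further light ray. This last contradiction proves the
lemma.
\end{proof}

\begin{lem}\label{lem:edges}
Let $z$ be a boundary point of $\Pi$, and let $p\in\Pi$ be sufficiently close to
$z$.
\begin{enumerate}
\item If $z\in I_{-\pi/2}\setminus\{E\}$, then $\nu(p)=1$.
\item If $z\in I_0$, or if $z$ lies on the upper edge, then $\nu(p)\in\{0,2\}$.
\end{enumerate}
Consequently, the set $K=\{p\in\Pi:\ \nu(p)\ge3,\ \nu(Rp)\ge3\}$ has compact
closure in $\Pi$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:light}. For $z\in I_0$ the second
follows from Lemma~\ref{lem:heavy}.

If $z$ lies on the upper edge, then $v>a$ at $z$ and $v$ increases along its run.
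So this run stays away from the light rays. If it turns, it does so in
$(0,\pi/2)$, and then $\nu=0$ near $z$. Otherwise it converges to an end of
$I_0$, and the runs of nearby points enter the set described in
Lemma~\ref{lem:heavy}.

For every boundary point $z$, one of $z$ and $Rz$ is covered by these two
assertions. This proves the statement about $K$.
\end{proof}

\section{Symbolic dynamics and topological entropy.}\label{sec:sym}

We can now state the covering property. The two parities of $\nu$ take over the
role played in \cite{WZ} by the left and right edges of an h-set.

\begin{defn}
A continuous curve $\gamma:[s_0,s_1]\to\Pi$ is \emph{horizontal} if $\nu=1$ at
one of its ends and $\nu\in\{0,2\}$ at the other.
\end{defn}

The curve $\Fix(R)$ runs from the middle of $I_{-\pi/2}$ to the middle of $I_0$.
By Lemma~\ref{lem:edges} it contains a horizontal curve.

\begin{lem}\label{lem:cover}
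Let $\gamma$ be a horizontal curve. Then $\gamma$ contains a circulating point
and a collision point. For every integer $k\ge3$ there is a closed interval $J$
such that:
\begin{enumerate}
\item all points of $\gamma(J)$ are regular and have $\nu=k$;
\item the curve $F\circ\gamma|_J$ is horizontal and meets $\Fix(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nu(s)$ for $\nu(\gamma(s))$. By Lemma~\ref{lem:jump}, the set where $\nu$
is finite is open, and the parity of $\nu$ is locally constant on it. The two
ends of $\gamma$ have different parities. Hence $\nu(s)=\infty$ for some $s$.

Parametrize $\gamma$ by $[0,1]$, starting from the end whose parity is that of
$k$. Then $\nu(0)\le k-2$. Put
\[
s_+=\inf\{s:\nu(s)>k\},\qquad s_-=\max\{s\le s_+:\nu(s)\le k-2\}.
\]
The sets $\{\nu>j\}$ are open, so the maximum exists and $\nu\le k$ on
$[0,s_+]$. On this interval $\nu$ has the parity of $k$.

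The function $\nu$ is not constant near $s_+$, so $\gamma(s_+)$ is a collision
point. Lemma~\ref{lem:jump} gives $\nu(s_+)=k$. Hence $s_-<s_+$, and $\nu=k$ on
$(s_-,s_+]$. In the same way $\gamma(s_-)$ is a collision point with $\nu=k-2$.

By Lemma~\ref{lem:jump}, the points $\gamma(s)$ with $s$ slightly larger than
$s_-$ are regular. Let $s_*$ be the first parameter in $(s_-,s_+]$ at which
$\gamma$ is not regular. Then $\gamma(s_*)$ is a collision point with $\nu=k$.
The map $F\circ\gamma$ is continuous on $(s_-,s_*)$, and Lemma~\ref{lem:jump}
gives
\[
\lim_{s\downarrow s_-}F(\gamma(s))=Z,\qquad
\lim_{s\uparrow s_*}F(\gamma(s))=C .
\]
By Lemma~\ref{lem:edges}, the points of $\Pi$ near $Z$ have $\nu\in\{0,2\}$, and
those near $C$ have $\nu=1$. Moreover, $v>0$ near $Z$ and $v<0$ near $C$. So any
sufficiently large closed subinterval $J$ of $(s_-,s_*)$ has the required
properties.
\end{proof}

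\begin{thm}\label{thm:sym}
Let $\mu>1$. For every sequence $(k_i)_{i\in\mathbb Z}$ of integers $k_i\ge3$
there are regular points $p_i\in\Pi$ with
\[
F(p_i)=p_{i+1},\qquad \nu(p_i)=k_i .
\]
Consequently, every bi-infinite sequence of signs whose blocks are finite and
have length at least four is the code of a collision-free solution defined for
all times.
\end{thm}

\begin{proof}
Start with a horizontal curve and apply Lemma~\ref{lem:cover} successively with
$k_{-n},\dots,k_n$. This gives regular points $p_i^n$, $|i|\le n$, with
$\nu(p_i^n)=k_i$, each of which is mapped by $F$ to the next. By (\ref{eq:rev})
we have $p_i^n\in K$ for $i>-n$. By Lemma~\ref{lem:edges} we can pass to a
subsequence along which $p_i^n\to p_i\in\Pi$ for every $i$.

The point $p_i$ is not circulating, because the sets $\{\nu>k\}$ are open. It is
not a collision point either. Otherwise, by Lemma~\ref{lem:jump}, the points
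$p_{i+1}^n$ would tend to the boundary of $\Pi$. So $p_i$ is regular, and
continuity gives $\nu(p_i)=k_i$ and $F(p_i)=p_{i+1}$.

The points $p_i$ lie in a compact subset of $\Pi$. Hence the physical durations
of their runs are bounded below, and the solution exists for all times. The
statement about codes follows from the Appendix.
\end{proof}

\begin{thm}\label{thm:ent}
For every $\mu>1$ the level $H=-1$ contains a compact invariant set without
collisions on which the flow, in the physical time $t$, has topological entropy
greater than $\sqrt\mu/10$.
\end{thm}

\begin{proof}
Let $\Lambda_M$ be the set of points of $\Pi$ that have a full $F$-orbit along
which $3\le\nu\le M$. The limit argument in the preceding proof shows that
$\Lambda_M$ is compact. The solutions through $\Lambda_M$, together with their
reflections in the two axes, form a compact invariant set $X_M\subset\{r>0\}$.

On $X_M$ the zeros of $y$ are simple, and $x\ne0$ at these zeros. So $\{y=0\}$ is
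a cross-section of $X_M$, and the code is continuous on it. By
(\ref{eq:sturm}), the return time is at most $\pi/\sqrt\mu$.

By Theorem~\ref{thm:sym}, the code maps this cross-section onto the subshift with
block lengths $4,\dots,M+1$. The entropy of that subshift is $\log\rho_M$, where
\[
\sum_{n=4}^{M+1}\rho_M^{-n}=1 .
\]
Abramov's formula \cite{A} says that the entropy of a suspended measure is the
entropy of the base measure divided by the mean return time. Together with the
variational principle, it shows that the entropy on $X_M$ is at least
$(\sqrt\mu/\pi)\log\rho_M$.

As $M\to\infty$, the numbers $\rho_M$ tend to the root $\rho>1$ of
$\rho^4=\rho^3+1$. We have $\rho>1.38$ and $\log1.38>0.32>\pi/10$. It remains to
take $M$ large.
\end{proof}

\begin{rem}
For $\mu=1$ all collision-free solutions with $H=-1$ have the same period, so the
entropy vanishes on every compact invariant set. The supremum of the entropy over
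compact collision-free invariant sets is therefore discontinuous at $\mu=1$.
\end{rem}

\begin{rem}
For $\mu<4$, the construction of the points $p_i$ used only the following
properties of $U$. It is smooth, positive, even and $\pi$-periodic; it satisfies
$U'<0$ on $(0,\pi/2)$ and $U''(\pi/2)>0$; and $U(0)<2U(\pi/2)$.
Theorem~\ref{thm:sym} thus holds for every potential $-U(\theta)/r$ with these
properties. We do not claim that a code determines its solution, or that the
block length four is optimal.
\end{rem}

\section{Symmetric periodic and collision orbits.}\label{sec:per}

A solution that meets $\Fix(R)$ comes to rest and then retraces its path. It is
called a \emph{brake orbit}. We use $\Fix(R)$ twice, as in \cite{WZ}. It provides
the first horizontal curve, and it is the vertical curve that the last image has
to cross.

\subsection{Symmetric periodic orbits.}

\begin{thm}\label{thm:per}
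Let $\mu>1$ and $n\ge1$, and let $k_0,\dots,k_{n-1}\ge3$ be integers. There is a
point $p\in\Fix(R)$ such that
\[
\nu(F^ip)=k_i\quad(0\le i<n),\qquad F^np\in\Fix(R).
\]
The solution through $p$ is a collision-free periodic brake orbit. Its runs
repeat the pattern $k_0,\dots,k_{n-1},k_{n-1},\dots,k_0$.
\end{thm}

\begin{proof}
Take a horizontal curve in $\Fix(R)$ and apply Lemma~\ref{lem:cover} with
$k_0,\dots,k_{n-1}$ in turn. The last image meets $\Fix(R)$, which gives $p$. The
solution through $p$ is at rest at two different times, and it is even in time
about each of them. Hence it is periodic. The pattern of its runs follows from
(\ref{eq:rev}).
\end{proof}

\begin{rem}
The $2^n$ words in $\{3,4\}^n$ give distinct points $p$, and a periodic brake
orbit has exactly two rest points. Each of these words involves at most $5n$
zeros of $y$. By (\ref{eq:sturm}), there are therefore at least $2^{n-1}$
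geometrically distinct periodic brake orbits of period at most
$2\pi(5n+1)/\sqrt\mu$.
\end{rem}

\subsection{Symmetric collision and circulating orbits.}

\begin{thm}\label{thm:col}
Let $\mu>1$, and let $k_0,\dots,k_{n-1}\ge3$ be integers. There are two brake
orbits whose first $n$ runs from a rest point have $\nu=k_0,\dots,k_{n-1}$ and
which continue as follows.
\begin{enumerate}
\item The first ends in a collision along the $y$-axis. It is thus a symmetric
ejection-collision orbit.
\item The second rotates around the origin forever, in opposite senses for
$t\to+\infty$ and $t\to-\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
In the preceding proof the last image is a horizontal curve. By
Lemma~\ref{lem:cover} it contains a collision point and a circulating point.
Their preimages in $\Fix(R)$ give the two forward orbits, and the reversing
symmetry gives their past.
\end{proof}

\section{Appendix. Reading the code from the runs.}

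The zeros of $y$ are the crossings of heavy rays. A regular run that starts in
$\Pi$ and has $\nu=k$ crosses the heavy rays $\theta=0,\pi,\dots,k\pi$, in this
order. It therefore contributes $k+1$ alternating signs to the code.

The run ends in $k\pi<\theta<k\pi+\pi/2$, after which $\theta$ decreases. The
next heavy ray to be crossed is again $\theta=k\pi$, so the last sign is
repeated. By the symmetries, the same holds for a run that starts at any turning
point.

Thus the blocks of the code correspond exactly to the runs, and a run with
$\nu=k$ gives a block of length $k+1$. The block lengths determine the code up to
a global change of sign. That change is realized by the reflection $x\mapsto-x$.

\end{document}
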